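# Optimal Unitarity Bounds on the Structure Functions in the Dipole Picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what unitarity implies for $F_2$, $F_L$ and $F_2^{c\bar c}$ in the leading order dipole picture, with no model for the gluon distribution or for large dipoles. For any dipole cross section generated by unitary eikonal scattering, including the Glauber-Mueller eikonal of any non-negative unintegrated gluon distribution, we prove that each flavor obeys $F_T\ge(\rho+35m^2/2Q^2)F_L$. Here $\rho=(14C-5)/(6-4C)$ and $C$ is Catalan's constant. Both coefficients are optimal. It follows that $F_L/F_2\le0.22994\ldots$, compared with the known general bound $0.27139$. We also bound $F_L$ by the logarithmic slope of $F_2$, and bound the charm structure function from below by $F_L$.

## I. Introduction

At small Bjorken $x$ the structure functions measured at HERA are governed by a fast growing gluon density, whose effects must eventually be limited by unitarity. The color dipole picture [1] is the natural setting for this problem, and the Glauber-Mueller formula [2] is its simplest account of multiple scattering. Gay Ducati and Machado [3] used that formula to estimate $F_2$, $F_L$ and $F_2^{c\bar c}$ without a fit. Their estimates depend on a gluon parametrization, a target radius and an ansatz for large dipoles, and they found the last of these to matter.

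Present analyses replace such inputs by fits with non-linear evolution, at next-to-leading order [4] or with a non-parametric initial condition [5]. They do not say which features of the three observables follow from unitarity itself.

The strongest general statements known to us are due to Ewerz, Nachtmann and collaborators [6–8]. Using only that the dipole cross section is non-negative, they maximized a ratio of photon densities numerically and found

$$
R\equiv F_L/F_T\le0.37248,\qquad F_L/F_2\le0.27139, \tag{1}
$$

with numerical refinements for heavy quarks. This remains the benchmark in current work [9]. Niedziela and Praszałowicz [10] found smaller maxima for particular parametrizations. Separately, Giraud and Peschanski [11] used positivity in momentum space to test dipole models, and that condition is imposed in the fit of Ref. [5].

Here we solve the extremal problem for all cross sections that are positive in momentum space, a class containing every unitary eikonal model. The main result is that, for each flavor $f$, any target and all $x$ and $Q^2$,

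$$
\boxed{\;F_T^f\ \ge\ \Big(\rho+\frac{35}{2}\,\frac{m_f^2}{Q^2}\Big)F_L^f,\qquad \rho=\frac{14C-5}{6-4C}=3.34891\ldots\;} \tag{2}
$$

where $C=\sum_{j\ge0}(-1)^j(2j+1)^{-2}=0.9159655\ldots$. Neither coefficient can be increased, even within the Glauber-Mueller family. Summing over flavors replaces Eq. (1) by

$$
R\le\frac{6-4C}{14C-5}=0.29860\ldots,\qquad \frac{F_L}{F_2}\le\frac{6-4C}{1+10C}=0.22994\ldots \tag{3}
$$

All results are analytic, and no fit is attempted.

Section II puts the dipole formulae in a convenient form. Section III identifies the cross sections allowed by unitarity. Section IV derives the bounds for the three observables in turn, and Sec. V gives the conclusions.

## II. Deep Inelastic Scattering in the Target Rest Frame

Let $z$ be the quark momentum fraction and $\mathbf r$ the dipole size, and put $a=z(1-z)$ and $\varepsilon^2=aQ^2+m^2$. A flavor of mass $m$ and charge $e_f$ contributes [1]

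$$
\begin{aligned}
F_T^f&=\frac{3e_f^2Q^2}{8\pi^4}\int d^2\mathbf r\int_0^1dz\,\big[(1-2a)\varepsilon^2K_1^2(\varepsilon r)+m^2K_0^2(\varepsilon r)\big]\,\sigma(\mathbf r),\\
F_L^f&=\frac{3e_f^2Q^2}{8\pi^4}\int d^2\mathbf r\int_0^1dz\;4Q^2a^2K_0^2(\varepsilon r)\,\sigma(\mathbf r).
\end{aligned} \tag{4}
$$

We assume that $F_2=F_T+F_L$ is finite. As in Refs. [3,6–8], the dipole cross section $\sigma$ does not depend on $z$. Its energy argument is left implicit.

We will consider cross sections of the form

$$
\sigma(\mathbf r)=\int_{\mathbf k\ne0}(1-\cos\mathbf k\cdot\mathbf r)\,d\nu(\mathbf k),\qquad d\nu\ge0, \tag{5}
$$

and call them *admissible*. For these, Eq. (4) takes the familiar $k_T$-factorized form [1,12]

$$
F^f_{T,L}=\frac{3e_f^2Q^2}{8\pi^3}\int d\nu(\mathbf k)\,\Phi_{T,L}(k). \tag{6}
$$

A linear inequality between structure functions therefore holds for all admissible $\sigma$ exactly when it holds for the $\Phi$'s at every $k$.

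To compute them, introduce a Feynman parameter $t\in[0,1]$ and put $\beta=t(1-t)$. Then

$$
\int d^2\mathbf r\,K_0^2\cos\mathbf k\cdot\mathbf r=\pi\int \frac{dt}{\varepsilon^2+\beta k^2}.
$$

Together with $\nabla^2K_0^2=2\varepsilon^2(K_0^2+K_1^2)$ for $r>0$, this gives

$$
\begin{aligned}
\int d^2\mathbf r\,\varepsilon^2K_0^2\,(1-\cos\mathbf k\cdot\mathbf r)&=\pi\int dt\,\frac{\beta k^2}{\varepsilon^2+\beta k^2},\\
\int d^2\mathbf r\,\varepsilon^2K_1^2\,(1-\cos\mathbf k\cdot\mathbf r)&=\frac\pi2\int dt\,\frac{(1-2\beta)k^2}{\varepsilon^2+\beta k^2}\\
&=\pi\int dt\Big[\frac{\beta k^2}{\varepsilon^2+\beta k^2}+\ln\Big(1+\frac{\beta k^2}{\varepsilon^2}\Big)\Big].
\end{aligned} \tag{7}
$$

The last step is an integration by parts with $(1-2t)^2=1-4\beta$. In terms of $\mu=m^2/Q^2$ and $y=\beta k^2/Q^2$,

$$
\begin{aligned}
\Phi_T&=\int dt\,dz\Big\{(1-2a)\Big[\frac{y}{a+\mu+y}+\ln\frac{a+\mu+y}{a+\mu}\Big]+\frac{\mu y}{(a+\mu)(a+\mu+y)}\Big\},\\
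\Phi_L&=\int dt\,dz\,\frac{4a^2y}{(a+\mu)(a+\mu+y)}.
\end{aligned} \tag{8}
$$

Both integrands vanish at $y=0$. We write each as the integral of its $y$ derivative and set $n=\mu+y$. With

$$
N=\mu+\frac{k^2}{4Q^2},\qquad \langle p\rangle_j=\int_0^1\frac{p\,dz}{(a+n)^j},
$$

the set of $t$ for which $\mu+\beta k^2/Q^2>n$ has length $\sqrt{(N-n)/(N-\mu)}$. Hence

$$
\Phi_T=\int_\mu^N dn\sqrt{\frac{N-n}{N-\mu}}\;\tau(n,\mu),\qquad
\Phi_L=\int_\mu^N dn\sqrt{\frac{N-n}{N-\mu}}\;\ell(n), \tag{9}
$$

where

$$
\tau=\big\langle(1-2a)(2a+n)+2\mu(1-a)\big\rangle_2,\qquad \ell=4\langle a^2\rangle_2 . \tag{10}
$$

The advantage of this form is that $\tau$ is linear in $\mu$ and $\ell$ does not contain it.

The $z$ derivative of $(1-2z)a^i/(a+n)^j$ integrates to zero for $i\ge1$. The cases $i,j\in\{1,2\}$ give

$$
\langle n(1-6a)-2a^2\rangle_2=0, \tag{11a}
$$

$$
\langle n(2a-10a^2)+a^2-6a^3\rangle_2=0, \tag{11b}
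$$

$$
\langle n(1-6a)-a+2a^2\rangle_3=0, \tag{11c}
$$

$$
\langle n(a-5a^2)-a^3\rangle_3=0. \tag{11d}
$$

We also need $\int a\,dz=\frac16$, $\int a^2dz=\frac1{30}$ and $\int a^3dz=\frac1{140}$.

Finally we recall an elementary *sign rule*, of the kind used in the theory of total positivity [13]. If $p$ has zero integral and changes sign once, from $+$ to $-$ at $s_0$, then $\int pg\ge0$ for every non-increasing $g$. Indeed, $p\,[g-g(s_0)]\ge0$ pointwise.

## III. Unitarity and the Glauber-Mueller Approach

We recall why Eq. (5) expresses unitarity. The two arguments are standard: the first underlies the dipole gluon distribution [14], and the second goes back to Schoenberg [15].

In eikonal scattering a quark at transverse position $\mathbf b$ is rotated in color by a unitary matrix $V(\mathbf b)$. Denote by a bar the average over target configurations, taken with a non-negative weight. Since $VV^\dagger=1$,

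$$
\sigma(\mathbf r)=2\int d^2\mathbf b\,\Big[1-\frac1{N_c}\overline{{\rm Re\,tr}\,V(\mathbf b+\mathbf r)V^\dagger(\mathbf b)}\Big]
=\frac1{N_c}\int d^2\mathbf b\;\overline{\|V(\mathbf b+\mathbf r)-V(\mathbf b)\|^2}, \tag{12}
$$

where $\|X\|^2={\rm tr}\,XX^\dagger$. For a localized target, Plancherel's theorem turns this into Eq. (5), with

$$
d\nu=\frac{2}{N_c}\,\overline{\|\tilde V(\mathbf k)\|^2}\,\frac{d^2\mathbf k}{(2\pi)^2},
$$

where $\tilde V$ is the Fourier transform of $V-1$. Neither weak fields nor Gaussian statistics are assumed.

In the Glauber-Mueller approach one starts from two-gluon exchange and exponentiates it:

$$
\begin{aligned}
\sigma_1(\mathbf r)&=\frac{4\pi}3\int\frac{d^2\mathbf k}{k^4}\,\alpha_s(k^2)\,{\cal F}(x,k^2)\,(1-\cos\mathbf k\cdot\mathbf r),\\
\sigma^{GM}(\mathbf r)&=2\int d^2\mathbf b\,\big[1-e^{-\sigma_1(\mathbf r)S(\mathbf b)/2}\big].
\end{aligned} \tag{13}
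$$

Suppose that the unintegrated gluon distribution $\cal F$ and the profile $S$ are non-negative. Then $\sigma_1$ is admissible, with some measure $\nu_1$. If $\nu_1$ has finite mass $|\nu_1|$, then for $s\ge0$ the function $e^{-s\sigma_1}$ is the Fourier transform of the probability measure

$$
P_s=e^{-s|\nu_1|}\sum_{j\ge0}\frac{s^j}{j!}\,\nu_1^{*j}.
$$

For infinite mass, a probability measure $P_s$ is obtained by truncating $\nu_1$ and applying Lévy's continuity theorem. Thus $\sigma^{GM}$ is admissible, with $\nu=2\int d^2\mathbf b\,P_{S(\mathbf b)/2}$. This holds for every profile and every non-negative infrared continuation of $\cal F$. The Golec-Biernat–Wüsthoff model [16] is also admissible, with a Gaussian $\nu$.

Conversely, both families can isolate a single value of $k$. In Eq. (13), concentrate $\cal F$ near that value and let its normalization tend to zero. In Eq. (12), take $V=\exp[i\delta\,\theta(\mathbf b)\,{\rm diag}(1,-1,0)]$ with $\delta\to0$, where $\theta$ is real and its Fourier transform is supported in a thin annulus. By dominated convergence, ratios of structure functions approach the corresponding ratios of the $\Phi(k)$. A constant that is optimal for Eq. (5) is therefore optimal in each family separately.

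The numerical curves of Ref. [3] use the further approximation $\sigma_1\simeq(\pi^2/3)\,r^2\alpha_s\,xG(x,4/r^2)$. Substitutions of this type in coordinate space can spoil positivity in momentum space [11]. Our bounds apply to Eq. (13) itself. They apply to an approximation of it only if that approximation is admissible.

## IV. Unitarity Bounds in $ep$ and $eA$ Collisions

Throughout this section $\sigma$ is an arbitrary admissible cross section.

### A. The Inclusive Structure Function $F_2(x,Q^2)$

Collinear factorization relates $F_L$ to $F_2$ and its scaling violations order by order at leading twist (see, for instance, Ref. [17]). We show that an inequality holds to all orders in multiple scattering and for any quark mass:

$$
\frac{\partial F_2^f}{\partial\ln Q^2}\ \ge\ F_L^f. \tag{14}
$$

The derivative is taken at fixed dipole cross section, that is, at a fixed value of whichever energy variable enters $\sigma$.

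By Eq. (10), the kernel for $F_2$ is

$$
\tau+\ell=\langle2a+X\rangle_2,\qquad X=n(1-2a)+2\mu(1-a).
$$

Change the variable in Eq. (9) to $Q^2n$. This absorbs the prefactor $Q^2$ of Eq. (6), and makes the limits and the square root independent of $Q^2$. The kernel for the slope is therefore

$$
\Sigma=-(n\partial_n+\mu\partial_\mu)(\tau+\ell)=\langle4an+X(n-a)\rangle_3 .
$$

Since $|\Sigma|\le2(\tau+\ell)$, differentiation under the integrals is justified.

Equation (11a) gives $\ell=2n\langle(1-6a)(a+n)\rangle_3$, so that

$$
\Sigma-\ell=\big\langle n(a-n+14a^2+10an)+2\mu(n-a-an+a^2)\big\rangle_3 .
$$

By Eq. (11c) we may replace $n-a$ by $6an-2a^2$ in both terms. The result is

$$
\Sigma-\ell=(16n-2\mu)\langle a^2\rangle_3+(4n+10\mu)\,n\langle a\rangle_3 . \tag{15}
$$

This is positive because $n\ge\mu$ in Eq. (9), which proves Eq. (14).

For $\mu=0$ and $n\to0$, Eq. (15) tends to zero while $\ell\to4$. Equality is thus approached for massless quarks as $k\to0$, and the coefficient of $F_L$ cannot be increased.

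### B. The Longitudinal Structure Function $F_L(x,Q^2)$

We now prove Eq. (2), first for massless quarks and then for any mass.

**Massless quarks.** Put $\eta=\ln(k^2/Q^2)$ and define

$$
\{I,\,T,\,L\}(\eta)=\int dz\,dt\;\frac{\{1,\ (1-2a)(1-2\beta),\ 8a\beta\}}{a\,e^{-\eta/2}+\beta\,e^{\eta/2}} . \tag{16}
$$

These functions are even in $\eta$. By Eq. (7), $\Phi_T=\frac12e^{\eta/2}T$ and $\Phi_L=\frac12e^{\eta/2}L$.

The Fourier transform $\int d\eta\,e^{i\omega\eta}$ of the reciprocal denominator is $\pi a^{\gamma-1}\beta^{-\gamma}/\cosh\pi\omega$, with $\gamma=\frac12+i\omega$. The $z$ and $t$ integrals are then Euler beta functions. They give the known impact factors [12] in the form

$$
\hat I=\frac{\pi^2\sinh\pi\omega}{\omega\cosh^2\pi\omega},\qquad
\hat T=\frac{\frac94+\omega^2}{4(1+\omega^2)}\,\hat I,\qquad
\hat L=\frac{\frac14+\omega^2}{2(1+\omega^2)}\,\hat I . \tag{17}
$$

Let $J$ be the convolution of $I$ with $\frac12e^{-|\eta|}$, so that $\hat J=\hat I/(1+\omega^2)$. Then

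$$
J-J''=I,\qquad T=\tfrac14I+\tfrac5{16}J,\qquad L=\tfrac12I-\tfrac38J . \tag{18}
$$

The transform of $I'$ is $i\,\partial_\omega(\pi/\cosh\pi\omega)$, and $\pi/\cosh\pi\omega$ is the transform of $1/[2\cosh(\eta/2)]$. Hence

$$
I(\eta)=\int_\eta^\infty g(s)\,ds,\qquad g(s)=\frac{s}{2\cosh(s/2)} .
$$

Expanding $g=s\sum_j(-1)^je^{-(j+1/2)s}$ for $s>0$, we find

$$
I(0)=4C,\qquad J(0)=I(0)-\int_0^\infty e^{-s}g\,ds=8C-4 .
$$

Thus $T(0)=(14C-5)/4$ and $L(0)=(6-4C)/4$, and their ratio is $\rho$.

By Eq. (18), $T-\rho L$ is a positive multiple of $U=J-cI$, where $c=J(0)/I(0)>0$. We have $U(0)=U'(0)=0$ and $U(\infty)=0$. It remains to show that $U>0$ for $\eta>0$. Consider

$$
\varphi\equiv U-U''=I\,\big[1-c+c\,I''/I\big].
$$

The ratio $I''/I=\int_\eta^\infty g''\big/\int_\eta^\infty g$ is the average over $(\eta,\infty)$, with weight $g$, of

$$
\frac{g''}{g}=\frac14\Big[1-\frac2{\cosh^2(s/2)}-\frac{2\tanh(s/2)}{s/2}\Big].
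$$

This function is strictly increasing for $s>0$, and therefore so is $I''/I$. Moreover $\int_0^\infty e^{-s}\varphi\,ds=J(0)-cI(0)=0$. It follows that $\varphi$ is negative on some interval $(0,\eta_0)$ and positive beyond it.

For $0<\eta\le\eta_0$ we get

$$
U(\eta)=-\int_0^\eta\sinh(\eta-s)\,\varphi(s)\,ds>0 .
$$

If $U$ were non-positive somewhere beyond $\eta_0$, it would have a non-positive local minimum there. At that point $U''=U-\varphi<0$, which is impossible. We conclude that

$$
\Phi_T\ge\rho\,\Phi_L\quad\text{for }m=0,\qquad\text{with equality only at }k=Q. \tag{19}
$$

**Massive quarks.** The idea is to vary the mass at fixed $N$. By Eq. (9), we must show that

$$
Y(\mu)\equiv\int_\mu^N\sqrt{N-n}\,\big[h_0(n)+\mu h_1(n)\big]dn\ \ge0\qquad(0\le\mu\le N), \tag{20}
$$

where $h_0+\mu h_1=\tau-(\rho+\frac{35}2\mu)\ell$. Explicitly,

$$
h_0=\langle(1-2a)(2a+n)-4\rho a^2\rangle_2,\qquad h_1=\langle2-2a-70a^2\rangle_2 .
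$$

At small $n$ we have $h_0=O(\ln\frac1n)$ and $h_1=O(1/n)$, so $Y$ is continuous at $\mu=0$. Equation (19) and direct differentiation give

$$
Y(0)\ge0,\qquad Y(N)=Y'(N)=0,\qquad Y''(n)=\frac{\chi(n)}{2\sqrt{N-n}}, \tag{21}
$$

with

$$
\chi=D-2(N-n)E,\qquad D=h_0+nh_1,\qquad E=D'+h_1 .
$$

From the definitions,

$$
\begin{aligned}
D&=\langle2a-(4+4\rho)a^2+n(3-4a-70a^2)\rangle_2,\\
E&=\langle a-n+2an+(2+8\rho)a^2-140a^3\rangle_3 .
\end{aligned}
$$

Subtract three times (11a) and seven times (11b) from $D$. Add (11c) and four times (11d) to $E$. This yields

$$
D=\langle p_0+(14-4\rho)a^2\rangle_2,\qquad E=\langle a^2(2\kappa_0-20n-144a)\rangle_3, \tag{22}
$$

where $p_0=a(1-6a)(2-7a)$ and $\kappa_0=2+4\rho=15.3956\ldots$. We need four properties of these two functions.

*(i) For all $n>0$, $D(n)>1/[50(n+\frac14)^2]$.*

The polynomial $p_0$ has zero $z$ integral, and on $0<a\le\frac14$ it changes sign once, from $+$ to $-$. The sign rule gives $\langle p_0\rangle_2\ge0$. The claim follows from $14-4\rho>\frac35$ and $\langle a^2\rangle_2\ge1/[30(n+\frac14)^2]$.

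*(ii) For $n\ge\frac12$, $E(n)<0$.*

In this range $a^2/(a+n)^3$ increases with $a$. The sign rule applied to $\frac16-a$ gives $\langle a^3\rangle_3\ge\frac16\langle a^2\rangle_3$. Therefore $E\le(2\kappa_0-34)\langle a^2\rangle_3<0$.

*(iii) For each $0<\kappa\le\kappa_0$ there is an $s_0\ge0$ such that $(s_0+n)^3(E-\kappa D)$ is non-increasing in $n$.*

With $A=20+\kappa(14-4\rho)>0$, Eq. (22) gives

$$
E-\kappa D=\big\langle a^2[31(1-4a)-(27-8\rho)]\big\rangle_3-\langle\kappa p_0+Aa^2\rangle_2 . \tag{23}
$$

By symmetry we may restrict to $z<\frac12$, where $u=1-2z=\sqrt{1-4a}$ and $dz=da/u$. From $\frac{d}{dz}(ua^i)=ia^{i-1}-(4i+2)a^i$ we obtain

$$
\int_0^zp_0\,dz'=ua^2(1-3a),\qquad \int_0^za^2dz'=ua^2M(a).
$$

Here $M(a)=\sum_{i\ge3}b_ia^{i-2}$, with $b_3=\frac13$ and $(i+1)b_{i+1}=(4i+2)b_i$. The series converges for $a<\frac14$ and has positive coefficients, so $M$ is convex.

In the second term of Eq. (23), insert $(a+n)^{-2}=2\int_a^\infty(s+n)^{-3}ds$ and exchange the integrations. Then

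$$
E-\kappa D=\int_0^\infty\frac{\psi(s)\,ds}{(s+n)^3}.
$$

For $s>\frac14$ one finds $\psi=-A/15$, while for $s<\frac14$

$$
\psi=2s^2\sqrt{1-4s}\,\Big\{31-\frac{27-8\rho}{1-4s}-2\kappa(1-3s)-2AM(s)\Big\}. \tag{24}
$$

Since $27-8\rho>0$, the expression in braces is concave. It equals $2(\kappa_0-\kappa)\ge0$ at $s=0$ and tends to $-\infty$ as $s\to\frac14$. So $\psi\ge0$ below some $s_0$, and $\psi<0$ above it.

The factor $[(s_0+n)/(s+n)]^3$ decreases with $n$ when $s<s_0$ and increases when $s>s_0$. Its product with $\psi(s)$ is therefore non-increasing in $n$ for every $s$, which proves (iii).

*(iv) For all $n>0$, $E\le\kappa_0D+\frac23$.*

As $n\to0$, we have $\langle a^2\rangle_2\to1$, $\langle a^3\rangle_3\to1$, $\langle a^3\rangle_2\to\frac16$ and $n\langle a^2\rangle_3\to0$. Also $\langle a^2\rangle_3-\langle a\rangle_2=-n\langle a\rangle_3\to-1$, by (11d). Writing $D=\langle2a-(3+\kappa_0)a^2+42a^3\rangle_2$, we find

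$$
\lim_{n\to0}(E-\kappa_0D)=\kappa_0^2-6\kappa_0-144=0.652\ldots<\tfrac23 .
$$

By (iii), $E-\kappa_0D$ is at most $[s_0/(s_0+n)]^3$ times this limit, which proves (iv).

We can now establish Eq. (20). Put $w_0=1/(2\kappa_0)<\frac1{30}$ and $\bar n=\max(0,N-w_0)$. There are two cases.

*Case 1: $\chi(n_1)>0$ for some $0<n_1<\bar n$.* Let $\kappa=1/[2(N-n_1)]$, which is less than $\kappa_0$. Then $E-\kappa D$ is negative at $n_1$, and by (iii) it stays negative for $n>n_1$. Since $D>0$,

$$
E<\kappa D\le \frac{D}{2(N-n)}\qquad(n_1\le n<N),
$$

so $\chi>0$ on $[n_1,N)$.

Let $n_0$ be the infimum of all such $n_1$. On $[n_0,N]$ the function $Y$ is convex with $Y(N)=Y'(N)=0$, hence non-negative. On $[0,n_0]$ it is concave with non-negative end values, hence non-negative as well.

*Case 2: $\chi\le0$ on $(0,\bar n)$, an interval which may be empty.* Then $E>0$ on this interval, so (ii) gives $\bar n\le\frac12$ and $N<\frac8{15}$. By (i), $D>\frac1{32}$ on $(0,N]$. For $n>\bar n$ put $w=N-n\le w_0$. Property (iv) gives

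$$
\chi\ \ge\ D\Big(1-\frac w{w_0}\Big)-\frac43w\ \ge\ \frac1{32}\Big(1-\frac{3w}{w_0}\Big).
$$

Consequently, for $\bar n<\mu\le N$,

$$
-Y'(\mu)=\int_0^{N-\mu}\frac{\chi\,dw}{2\sqrt w}\ \ge\ \frac{\sqrt{N-\mu}}{32}\Big(1-\frac{N-\mu}{w_0}\Big)\ge0 .
$$

Thus $Y\ge Y(N)=0$ on $[\bar n,N]$. On $[0,\bar n]$ it is again concave with non-negative end values.

This completes the proof of Eq. (2). The argument works at fixed kinematics, so $\sigma$ may depend in any way on the flavor, on $x$ and on $Q^2$.

**Optimality.** By Eq. (19), the constant $\rho$ is attained at $m=0$, $k=Q$. For $\mu>0$ and $k\to0$, Eqs. (9) and (22) give

$$
\frac{\Phi_T}{\Phi_L}\to\frac{35}2\mu+\frac72+\frac{\langle p_0\rangle_2}{4\langle a^2\rangle_2}\bigg|_{n=\mu}. \tag{25}
$$

The last term vanishes as $\mu\to\infty$, because $\int p_0\,dz=0$. Any generally valid inequality $F_T\ge(c_0+c_1\mu)F_L$ must therefore have $c_0\le\rho$ and $c_1\le\frac{35}2$.

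Both coefficients exceed what $\sigma\ge0$ alone can give. Under that weaker hypothesis, Eq. (1) corresponds to $c_0\simeq2.685$. Also $c_1\le\frac{25}2$, as one sees from Eq. (4) by taking $\mu\to\infty$ with $\sigma$ concentrated at a large fixed value of $mr$, where $K_0/K_1\to1$.

### C. The Charm Structure Function $F_2^{c\bar c}(x,Q^2)$

For each flavor, Eq. (2) reads

$$
\frac{F_L^f}{F_2^f}\le B_f\equiv\frac1{1+\rho+35m_f^2/2Q^2}. \tag{26}
$$

With the masses used in Ref. [3], it takes the following values, rounded up.

| $Q^2$ (GeV$^2$) | 2 | 5 | 10 | 30 |
|---|---|---|---|---|
| $B_q$ ($m_q=0.3$ GeV) | 0.195 | 0.215 | 0.222 | 0.228 |
| $B_c$ ($m_c=1.5$ GeV) | 0.042 | 0.082 | 0.121 | 0.177 |

As a test at an intermediate mass, take $Q^2=4m_c^2$. At $n=\mu=\frac14$ the integrals (10) are $\ell=5-\frac74P$ and $\tau+\ell=2+\frac32P$, with $P=2\sqrt2\ln(1+\sqrt2)$. The limit $k\to0$ then realizes $F_L^{c\bar c}/F_2^{c\bar c}\simeq0.1111$, while $B_c\simeq0.1146$. The bound is within about 3% of an attainable value.

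For three light flavors of mass $m_q$ plus charm, summing Eq. (26) gives a closed form for a correlated bound of the type introduced in Ref. [7]:

$$
\frac{F_L}{F_2}\le B_q-(B_q-B_c)\,\frac{F_2^{c\bar c}}{F_2}. \tag{27}
$$

For example, take $Q^2=10$ GeV$^2$, $m_q=0$, $m_c=1.5$ GeV and a charm fraction of 20%. Then $R\le0.263$. The H1 value $R=0.23\pm0.04$ [18] is an average over a wide range of $Q^2$, so it is not a pointwise test. It does show that the bound lies close to the measured region.

More follows if the light and charm dipoles have the same cross section, the flavors being compared at equal values of its energy variable. Let $\mu_q\le\mu_c$, and define

$$
\Theta_j=\frac{\langle a^2\rangle_j\big|_{n=\mu_c}}{\langle a^2\rangle_j\big|_{n=\mu_q}} .
$$

Then

$$
\Theta_2\ \le\ \frac{F_L^{c\bar c}/e_c^2}{F_L^q/e_q^2}\ \le\ \Theta_1 . \tag{28}
$$

To see this, write Eq. (9) as $\Phi_L=\int_0^\infty\Omega(y)\,\ell(\mu+y)\,dy$. The weight $\Omega=(1-4Q^2y/k^2)_+^{1/2}$ is non-increasing and is the same for both flavors.

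The Cauchy–Schwarz inequality gives $\ell\ell''\ge\ell'^2$. Hence $\ell(\mu_c+y)/\ell(\mu_q+y)$ is non-decreasing in $y$. Its value at $y=0$ is $\Theta_2$, which proves the lower bound. The function $\Theta_1\ell(\mu_q+y)-\ell(\mu_c+y)$ has zero integral and changes sign from $+$ to $-$, so the sign rule proves the upper bound.

The two ends of Eq. (28) are approached as $k\to0$ and $k\to\infty$. They are the color transparency value, $\sigma\propto r^2$, and the black disk value, $\sigma={\rm const}$. Every unitarization lies between them. For $m_q=0$ and $Q^2=4m_c^2$, one has $\Theta_2\simeq0.159$ and $\Theta_1\simeq0.435$.

Finally we combine Eqs. (26) and (28), using $e_c^2/\sum_{u,d,s}e_q^2=\frac23$:

$$
F_2^{c\bar c}\ \ge\ \frac23\,\Theta_2\Big(1+\rho+\frac{35m_c^2}{2Q^2}\Big)F_L^{u+d+s}. \tag{29}
$$

For $m_q=0$ and $Q^2=4m_c^2$ this gives $F_2^{c\bar c}\ge0.926\,F_L^{u+d+s}$. The limit $k\to0$ shows that the coefficient cannot exceed $0.957$.

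No lower bound of this kind follows from $\sigma\ge0$ alone. The charm densities in Eq. (4) fall exponentially faster than the light ones, so a cross section concentrated at large $r$ would make the ratio arbitrarily small.

## V. Conclusions

We have replaced model estimates of unitarity effects in $F_2$, $F_L$ and $F_2^{c\bar c}$ by inequalities that hold for every admissible dipole cross section. They apply to protons and nuclei, at any degree of saturation, and do not depend on the gluon input, the profile or the infrared continuation.

The main result, Eq. (2), lowers the general limit on $F_L/F_2$ from $0.27139$ to $0.22994\ldots$ and gives the mass dependence with optimal coefficients. The slope of $F_2$ bounds $F_L$ from above, and the light quark $F_L$ bounds the charm structure function from below.

The hypothesis added to those of Refs. [6–8] is Eq. (5), which unitary eikonal scattering guarantees. Like the earlier bounds, ours use the leading order photon wavefunctions and a cross section independent of $z$. They do not cover the $q\bar qg$ corrections included in Ref. [4], or the $z$-dependent cross sections behind the prediction $F_L=0.27F_2$ of Ref. [19]. Equation (3) shows that no admissible cross section can reproduce that prediction. More generally, a measured violation of Eq. (27) could not be repaired by a different non-negative gluon distribution or by stronger shadowing. It would require physics beyond leading order eikonal scattering of the $q\bar q$ pair.
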